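\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Monodromy and fibers of a period map]{Monodromy and fibers of the period map for elliptic surfaces with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

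\begin{abstract}
The period map of elliptic surfaces with $p_g=q=1$ is known to be dominant, of degree $121576$. We prove that its monodromy group is the full symmetric group, find all of its positive-dimensional fibers, and show that it is surjective outside a set of codimension at least $6$.
\end{abstract}

\maketitle

\section{Introduction}

When a period map is not injective, one would like to know how the varieties sharing a period point are related. They might be exchanged by a duality, fall into natural groups, or satisfy no further relation at all. The monodromy group of the period map decides between these possibilities. We compute it for a class of elliptic surfaces, and we also study the special fibers and the image.

Let $F$ be the ten-dimensional moduli space of relatively minimal elliptic surfaces $S\to C$ with a section, where $C$ has genus one and $\chi_{\rm top}(S)=12$. Such a surface has $p_g=q=1$, and its canonical divisor is the fiber over a point $p$, which we take as the origin of $C$. It has a Weierstrass equation
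$$y^2=x^3+ax+b,\qquad a\in H^0(C,\cO(4p)),\quad b\in H^0(C,\cO(6p)).$$
The classes orthogonal to the section and the fiber form a lattice $\Lambda\simeq I\!I_{2,10}$. Let $\bD$ be its Type IV period domain, let $\Gamma=O(\Lambda)$, and let
$$P\colon F\to\bD/\Gamma$$
be the period map. Engel, Greer and Ward \cite{EGW} proved that $P$ is dominant and that $\deg P>1$. Alexeev and Zhang \cite[Thm.~1.5]{AZ} proved that $\deg P=121576$. The \emph{monodromy group} of $P$ is the Galois group of the normal closure of $\C(F)$ over $\C(\bD/\Gamma)$. It permutes a general fiber.

\begin{theorem}\label{thm:mon}
The monodromy group of $P$ is the symmetric group $\mathfrak S_{121576}$.
\end{theorem}

\begin{remark}
Thus, for each $k\le121576$, the ordered $k$-tuples of distinct surfaces with a common general period form one irreducible family. Also, no field lies strictly between $\C(\bD/\Gamma)$ and $\C(F)$. So a general $S$ is determined by its period together with \emph{any} rational function on $F$ that is not a function of the period. In particular, the period-preserving involution conjectured in \cite[\S4]{EGW} does not exist. The value of $\deg P$ is used only to name the group.
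\end{remark}

To describe the special fibers, we need five closed subsets of $F$. Let $F^{\rm even}$ be the locus where $a$ and $b$ are even functions on $(C,p)$. Let $F^{\rm cusp}=\{a=0\}$ and $F^{\rm tac}=\{b=0\}$. Now consider the elliptic K3 surfaces
\begin{equation}\label{eq:threestar}
y^2=x^3+\gamma_1w^3(w-1)^2x+w^4(w-1)^3(\gamma_2+\gamma_3w)
\end{equation}
and covers $\phi\colon C\to\bP^1_w$ with exactly one simple branch point outside $\{0,1,\infty\}$. Let $F^{(3)}$ be the closure of the set of base changes of \eqref{eq:threestar} by such covers of degree $3$, with ramification $(3),(2,1),(3)$ over $0,1,\infty$. Define $F^{(4)}$ in the same way, using $\gamma_3=0$ and covers of degree $4$ with ramification $(3,1),(2,2),(4)$.

\begin{theorem}\label{thm:fibers}
Every fiber of $P$ has dimension at most one. The union of the curves contracted by $P$ has exactly five irreducible components,
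$$F^{\rm even},\quad F^{\rm cusp},\quad F^{\rm tac},\quad F^{(3)},\quad F^{(4)},$$
of dimensions $7,6,4,3,2$ respectively.
\end{theorem}

Our last result strengthens dominance.

\begin{theorem}\label{thm:image}
The complement of $P(F)$ in $\bD/\Gamma$ has codimension at least $6$.
\end{theorem}

We expect $P$ to be surjective, but we have not been able to prove this.

To prove Theorem \ref{thm:fibers}, we extend the $2$-form of a family with constant periods to the total space of the family. This exhibits every non-isotrivial member as a base change of a K3 surface, and the Riemann--Hurwitz formula leaves few possibilities. Theorem \ref{thm:image} then follows by intersecting with complete families in which $C$ is fixed.

To prove Theorem \ref{thm:mon}, we work near $F^{\rm cusp}$. There the derivative of $P$ is governed by a triple cover of $\bP^1$ of genus two, and its cokernel determines the surface. Together with a description of the degenerations whose periods stay finite, this produces a transposition. We then show that a function on the variety of blocks of the monodromy group has a Taylor expansion along $P(F^{\rm cusp})$. The expansion terminates, so there is only one block.

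\subsection*{History of the result}
After \cite{EGW}, Greer and Zhang \cite{GZ} gave two more proofs of dominance. Besides computing the degree, Alexeev and Zhang \cite{AZ} constructed the K3 surface with the same periods as $S$; they note that D.~Zheng found a similar description. Their construction, recalled in Section \ref{sec:coords}, is essential for us.

Contracted curves were first found by Ikeda \cite{Ik}, and $F^{\rm cusp}$ appears in \cite[\S5]{EGW}. Arapura, Greer and Zhang \cite{AGZ} obtained contracted curves by quadratic base change of a K3 surface with a moving branch point. This construction gives $F^{\rm even}$ and includes Ikeda's examples; see also \cite[\S6]{AZ}. Degenerations with a K3 component occur in \cite{GZ,AGZ}. To our knowledge, neither the monodromy group nor the full list of contracted curves had been determined, and nothing beyond dominance was known about the size of the image. Computing a monodromy group from a transposition is a classical method; see \cite{Har}.

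\section{The period map in coordinates}\label{sec:coords}

Write $C$ as $v^2=g(u)=u^3+g_2u+g_3$, with $p$ at infinity. Then $a=a_++2\alpha v$ and $b=b_++2mv$, where $\alpha\in\C$ and $a_+,b_+,m\in\C[u]$ have degrees at most $2,3,1$. So $S$ is given by
$$v^2=g,\quad y^2=f+2v\ell,\qquad f=x^3+a_+x+b_+,\quad \ell=\alpha x+m.$$
It carries the $2$-form $\Omega=dx\wedge du/(yv)$. We homogenize polynomials in $x,u$ with a variable $z$.

Let $\cU=\{\disc g=1\}\times\bA^{10}$ be the space of triples $\eta=(g,a,b)$. It is smooth and irreducible of dimension $11$. The isomorphisms of pairs $(S,\Omega)$ give an action of $\mu_{12}$ on $\cU$, induced by $(u,v,x,y)\mapsto(\zeta^2u,\zeta^3v,\zeta^{-2}x,\zeta^{-3}y)$. Rescaling $\Omega$ gives a $\C^*$-action in which $g,a,b$ have weights $0,4,6$.

Call $\eta$ \emph{degenerate} if it does not define a member of $F$. Then either $(a,b)=(-3r^2,2r^3)$ with $r\in H^0(\cO(2p))$, or $a$ and $b$ vanish to orders at least $4$ and $6$ at a point $o$. In the second case $o$ is torsion, and it is $2$-torsion if $ab\ne0$. Hence:
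\begin{equation}\label{eq:deg}
\begin{gathered}
\text{for fixed $g$, the degenerate points form a set of dimension $\le2$,}\\
\text{and each of them has $a=0$, $b=0$ or $\ell=0$.}
\end{gathered}
\end{equation}

Let $\bA^{11}$ be the space of pairs $Z=(A,B)$ of polynomials in $w$, with $\deg A\le4$ and $B=w^7+O(w^5)$. Give the coefficient of $w^i$ weight $28-6i$ in $A$ and weight $42-6i$ in $B$. Write $t_k$ for the coordinate of weight $k$, and $\bP$ for the weighted projective space. Outside the cone over a curve in $\bP$, the \emph{boundary curve}, the equation
$$X_Z\colon\ y^2=x^3+A(w)x+B(w),\qquad\Omega_Z=dx\wedge dw/y,$$
defines a K3 surface with a fiber of type II$^*$ at infinity. The classes orthogonal to the section and to the components of this fiber form a copy of $\Lambda$. By the Torelli theorem, $Z\mapsto[\Omega_Z]$ identifies this open part of $\bA^{11}$ with the punctured cone over $\bD$ modulo $\Gamma$; see \cite{HU}. So $\bD/\Gamma$ is the complement of the boundary curve in $\bP$.

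Let $J_4,J_6$ be the invariants of a ternary cubic, scaled so that its Jacobian is $y^2=x^3+J_4x+J_6$ and so that $J_6(x^3+h(u,z))=\disc h$. The covering map from a cubic to its Jacobian pulls $dx/y$ back to a fixed multiple of the residue form \cite{Fi}. Following \cite{AZ}, put
\begin{equation}\label{eq:pencil}
f_\lambda=\lambda g+f+\ell^2z/\lambda,\qquad A=\lambda^2J_4(f_\lambda),\qquad B=\lambda^3J_6(f_\lambda).
\end{equation}
Rescaling the coordinate $\ell$ by $\lambda^{1/2}$ shows that $A$ and $B$ are regular at $\lambda=0$. Rescaling $u,z$ by $\lambda^{-1/3}$ shows that $\deg A\le4$ and $B=(\disc g)\lambda^7+O(\lambda^6)$. Substitute $\lambda=w-c$, with $c=c(\eta)$ chosen to remove the $w^6$ term of $B$. This defines a morphism $\Phi\colon\cU\to\bA^{11}$.

The next statement is \cite[Thm.~4.1]{AZ}. We recall the argument because we must keep track of the $2$-forms.

\begin{proposition}\label{prop:AZ}
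There is a constant $\kappa\ne0$ such that, for every nondegenerate $\eta$, the surface $X_{\Phi(\eta)}$ is a K3 surface and $[\Omega]=\kappa[\Omega_{\Phi(\eta)}]$ modulo $\Gamma$.
\end{proposition}

\begin{proof}
By continuity we may take $\eta$ general. Let $W$ be the surface $f_{\mu^2}(x,u,1)=0$ in coordinates $(x,u,\mu)$, and let $\widetilde W$ be its double cover $v^2=g$. The formula $y=i(\mu v-\ell/\mu)$ maps $\widetilde W$ to $S$. With $\lambda=\mu^2$, the trace of $\Omega$ from $\widetilde W$ to $W$ is
$$\frac{2\,dx\wedge du}{i\mu(g-\ell^2/\lambda^2)}=\frac{2\,dx\wedge du}{i\mu\,\partial_\lambda f_\lambda}.$$
The Jacobian of $W$ over the $\mu$-line is a base change of $X_{\Phi(\eta)}$, and the displayed form is a constant multiple of the pullback of $\Omega_{\Phi(\eta)}$. So $\Omega_{\Phi(\eta)}$ is holomorphic, and $X_{\Phi(\eta)}$ is a K3 surface.

The correspondence induces a nonzero map between the two local systems with fiber $\Lambda\otimes\mathbb Q$. It is defined over a dense open subset of the space of all $(g,a,b)$, with $\disc g$ unrestricted. By L\"onne's theorem \cite{Lo}, the monodromy of the first local system is the stabilizer in $\Gamma$ of a component of $\bD$. This group is absolutely irreducible, and the only lattices it preserves are the multiples of $\Lambda$. So the map is a constant multiple of an isometry of lattices.
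\end{proof}

Thus $\Phi$ is $\mu_{12}$-invariant and $\C^*$-equivariant. Let $Y$ be the normalization of $\bA^{11}$ in the function field of $\cU/\mu_{12}$. The finite cover $Y\to\bA^{11}$ is birationally the pullback of $P$, and it has the same monodromy group.

\section{Type I degenerations}

An \emph{arc} is a family of pairs $(S_s,\Omega_s)$ over a punctured disk, with meromorphic coefficients. We allow finite base changes in $s$. A \emph{main component} is a divisor $X'$ over $s=0$, on some model of the family, whose resolution has $p_g>0$. It is not ruled, so it appears on every semistable model.

We use the following consequences of the Clemens--Schmid sequence \cite{Mo,St}. A main component exists if and only if the periods converge in $\bD/\Gamma$. It is then unique, and its rational transcendental Hodge structure is that of the limit period. If $\Omega_s$ restricts to a nonzero holomorphic form $\Omega'$ on $X'$, then $[\Omega_s]$ tends to the class corresponding to $[\Omega']$.

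\begin{lemma}\label{lem:main}
Let $X'$ be a main component. After a base change, the minimal regular semistable model of $C_s$ has a component $C'$ over $s=0$ with the following property. Rescale $(a,b)$ by a power of $s$ so that its restriction $(\bar a,\bar b)$ to $C'$ is finite and nonzero. Then $X'$ is birational to $y^2=x^3+\bar ax+\bar b$.
\end{lemma}

\begin{proof}
The valuation of $X'$ restricts to a divisorial valuation on the total space of the curves $C_s$. This defines a curve $C'$, of multiplicity one after base change. The reduced cubic over $\C(C')$ is smooth or nodal. Every other divisor over the generic point of $C'$ is ruled, since it is exceptional over a smooth point or an $A_n$ point. So $X'$ is the reduced cubic.

Suppose $C'$ is not on the minimal model. Then it comes from blowing up smooth points, so it is the line with coordinate $(w-w_0(s))/s^k$ for a local coordinate $w$. Since $a$ and $b$ have $4$ and $6$ zeros, Weierstrass preparation shows that $\bar a$ and $\bar b$ are polynomials of degrees at most $4$ and $6$. This gives $p_g(X')=0$, a contradiction.
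\end{proof}

\begin{proposition}\label{prop:finite}
The map $(g,\Phi)\colon\cU\to\{\disc g=1\}\times\bA^{11}$ is finite.
\end{proposition}

\begin{proof}
By homogeneity, it suffices to fix $g$ and show that $\Phi$ has no zero on $\bA^{10}\setminus0$. Suppose its zero set $N$ is nonempty. By \eqref{eq:deg} and Proposition \ref{prop:AZ}, $\dim N\le2$. In the closure of the graph of $\bA^{10}\setminus0\dashrightarrow\bP$, the preimage of $N$ is locally cut out by one equation, so it has dimension $9$.

A point over $\eta\in N$ is the limit of the periods along an arc tending to $\eta$. By Lemma \ref{lem:main}, either it lies on the boundary curve, or its rational transcendental Hodge structure is determined by $\eta$. There are only countably many points of the second kind. So the preimage of $N$ has dimension at most $3$, a contradiction.
\end{proof}

Next let $j(C)\to\infty$, and write $C=\C^*/q^\Z$. Fix a rational number $0<\theta\le1$. After a translation of $C$, the sections of $\cO(kp)$ are the series
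\begin{equation}\label{eq:theta}
h=\sum_{n\in\Z} h_nw^n,\qquad h_{n+k}=q^{\,n+k-k\theta}h_n.
\end{equation}
The ten coefficients of $a$ and $b$ with $\theta-1<n/k\le\theta$ serve as coordinates. If they converge as $q\to0$, then $a,b$ tend to Laurent polynomials $\bar a,\bar b$ supported in $\theta-1\le n/k\le\theta$. When $k\theta$ is an integer, the two end coefficients are equal.

Now take
$$\theta\in\Theta=\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\},$$
and set $q=t^{12}$ with $t$ in a small disk $\Delta$. Put $\Omega=\vartheta\,dx\wedge dw/(yw)$, where $\vartheta$ is the section of $\cO(p)$ with constant term $1$. Then $\vartheta\to1$ as $t\to0$. In this way $\C^{10}\times\Delta^*$ parametrizes all points of $\cU/\mu_{12}$ with $j(C)$ large. Changing $\theta\in\Theta$ rescales $w$ by a power of $t$, so it only permutes the coordinates and multiplies them by powers of $t$.

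\begin{definition}
The \emph{boundary chart} $\cU_\theta\subset\C^{10}\times\Delta$ is obtained by deleting the points with $t=0$ for which $y^2=x^3+\bar ax+\bar b$ is not birational to a K3 surface.
\end{definition}

If an arc converges in $\cU_\theta$ to a point with $t=0$, this K3 surface is its main component, with $\Omega'=dx\wedge dw/(yw)$. So $\Phi$ has a finite nonzero limit along the arc. As $\Phi$ is a polynomial of bounded degree in the ten coordinates, it extends holomorphically to $\C^{10}\times\Delta$. Functions on $Y$ are integral over $\bA^{11}$, so we also get holomorphic maps $\cU_\theta\to Y$.

\begin{proposition}\label{prop:charts}
Suppose that $X_Z$ is a K3 surface of Picard number $10$.
\begin{enumerate}
\item Only finitely many points of the charts $\cU_\theta$ have $t=0$ and lie over $Z$. At each of them, $d\Phi$ has rank at least $10$.
\item Every sequence in $Y$ whose image tends to $Z$ has a subsequence that lifts either to a convergent sequence in $\cU$, or to a sequence in some $\cU_\theta$ converging to a point with $t=0$.
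\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta\in(0,1]$ be rational, and suppose that $X'\colon y^2=x^3+\bar ax+\bar b$ has $p_g>0$ and transcendental rank $12$. The polynomials $w^4\bar a$ and $w^6\bar b$ have degrees at most $8$ and $12$. So they give a minimal Weierstrass equation, and $X'$ is a K3 surface.

Let $k_0$ and $k_\infty$ be the values of $\min(\frac14\ord a,\frac16\ord b)$ for this equation at $0$ and $\infty$. Then $\theta\le k_0<1$ and $1-\theta\le k_\infty<1$. As this invariant runs through $\Theta$, the fiber has at least $0,1,2,4,6,7,8$ non-identity components. The total over all fibers is at most $8$. Hence $k_0=\theta\in\Theta$, some end coefficient of $(\bar a,\bar b)$ is nonzero, and the two fibers account for exactly $8$ components.

(1) Let $\eta$ be such a point. By the above, the K3 surfaces near $\eta$ in $\{t=0\}$ have the same reducible fibers. They form a smooth family, with a holomorphic period map $\pi'$ given by $[\Omega']$.

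This map is an immersion. Indeed, by local Torelli, a vector in $\ker d\pi'$ comes from an infinitesimal change of Weierstrass coordinates preserving $\Omega'$. It fixes $0$ and $\infty$, because $k_0$ and $k_\infty$ do not drop. So it is a multiple of $w\partial_w$, and the equality of the end coefficients forces it to vanish.

Let $\pi$ be a local period map near $Z$. At each point of $\{t=0\}$ near $\eta$, we have $\pi'=\kappa\gamma\circ\pi\circ\Phi$ for some rational linear map $\gamma$. By Baire's theorem, one $\gamma$ works everywhere. So $\Phi|_{t=0}$ is an immersion at $\eta$. Since this map is polynomial, (1) follows.

(2) First take an arc with $j(C)\to\infty$ and $\Phi\to Z$. The curve $C'$ of Lemma \ref{lem:main} corresponds to the circle $|w|=1$ in \eqref{eq:theta}, for some rational $\theta\in(0,1]$. We have seen that $\theta\in\Theta$. So the arc converges in $\cU_\theta$ after $(a,b)$ is rescaled by a power of $s$. This power is trivial, since $\Phi$ has a finite nonzero limit both before and after rescaling.

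Next take a sequence in $\cU$ with $\Phi\to Z$. If $j(C)$ is bounded on a subsequence, apply Proposition \ref{prop:finite}. Otherwise, embed $\C^{10}\times\Delta^*$ in $\bA^{11}\times\Delta\times\prod_{\theta\in\Theta}\bP^{10}$, using $\Phi$, $t$ and the seven coordinate systems. The closure is analytic, and a subsequence converges in it. By curve selection, its limit is also the limit of an arc. So the subsequence converges in some $\cU_\theta$.

It follows that the image in $Y$ of some compact subset of $\cU\sqcup\bigsqcup\cU_\theta$ contains the image of every point of $\cU$ over a neighborhood of $Z$. Those images are dense, so it contains every point of $Y$ over that neighborhood. This gives (2), because near a point with $t\neq0$ we may lift to $\cU$.
\end{proof}

\section{The families losing dimension}

We begin with an argument in the style of Castelnuovo and de Franchis.

\begin{lemma}\label{lem:basechange}
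Let $S$ be a general member of an irreducible curve contracted by $P$, and suppose that $S\to C$ is not isotrivial. Then $S$ is the base change of an elliptic K3 surface by a cover $\phi\colon C\to\bP^1$, where $\phi$ has no intermediate covers and $\phi(p)$ lies under a smooth fiber.
\end{lemma}

\begin{proof}
After shrinking the curve and passing to a finite cover $T$, we have a smooth family $\mathcal S\to\cC\to T$ with trivial monodromy on $H^2$. By the theorem of the fixed part \cite[4.1.1]{De}, a smooth compactification of $\mathcal S$ carries a holomorphic $2$-form $\widetilde\Omega$ that is nonzero on the surfaces $S_t$. This form is closed.

Over a small open set $V\subset\cC$, write the elliptic fibers as $\C/(\Z+\tau\Z)$ with coordinate $\zeta$. Write $\widetilde\Omega=\sigma\wedge d\zeta+h\,{\rm vol}_V$. By periodicity, $\sigma$ is a $1$-form on $V$, the function $h$ has period $1$ in $\zeta$, and
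$$(h(\zeta+\tau)-h(\zeta))\,{\rm vol}_V=-\sigma\wedge d\tau.$$
So $\partial_\zeta h$ is doubly periodic, and therefore $h$ is independent of $\zeta$. Hence $\sigma\wedge d\tau=0$. Closedness gives $d\sigma=0$. Where $d\tau\ne0$, we conclude that $\sigma=k(\tau)d\tau$ for some function $k$.

Let $j$ be the $j$-invariant of the elliptic fibers. Let $a',b'\in\C(\cC)$ be their Weierstrass coefficients with respect to the differential $\widetilde\Omega/dj$. Locally these are functions of $\tau$, so they generate the function field of a curve $C'$. Thus every $(S_t,\widetilde\Omega|_{S_t})$ is pulled back, by a cover $\phi_t\colon C_t\to C'$, from the fixed surface $S'\colon y^2=x^3+a'x+b'$ and the form $dj\wedge dx/y$. That form is holomorphic because its pullback is. So $p_g(S')=1$.

If $C'$ had genus one, then $\phi_t$ would be \'etale, and $\chi(\cO_{S_t})=1$ would force $S_t\simeq S'$. So $C'=\bP^1$ and $S'$ is a K3 surface. Some branch point of $\phi_t$ must move. For general $t$ it lies under a smooth fiber. The form vanishes at a ramification point above it, so that point is $p$.

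Finally, replace $\phi_t$ by the first map $C_t\to C''$ in a maximal factorization. The same argument shows that $C''=\bP^1$ and that the pullback of $S'$ to $C''$ is a K3 surface.
\end{proof}

\begin{lemma}\label{lem:profiles}
In Lemma \ref{lem:basechange}, $S$ lies in $F^{\rm even}$, $F^{(3)}$ or $F^{(4)}$.
\end{lemma}

\begin{proof}
Consider a point of ramification index $e$ over a fiber of the K3 surface, and let $k=\min(\frac14\ord a',\frac16\ord b')$ for a minimal equation there. The form $\Omega$ vanishes to order $e-1-\lfloor ek\rfloor$. So $e=2$ at $p$, and $e\le1/(1-k)$ elsewhere. Away from $p$, ramification therefore occurs only over fibers of types I$_\nu^*$, IV$^*$, III$^*$, II$^*$. There $e\le m$, with $m=2,3,4,6$ respectively.

Such a fiber has Euler number $12(1-1/m)$ plus the pole order of $j$. Since $j$ is nonconstant, $\sum(1-1/m_i)<2$. So there are at most three of these fibers. Let $n=\deg\phi$, and let $r_i$ be the number of points over the $i$th one. Riemann--Hurwitz gives $2n-1=\sum(n-r_i)$. So there are exactly three, and
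$$r_1+r_2+r_3=n+1,\qquad r_i\ge\lceil n/m_i\rceil,\qquad\sum1/m_i>1.$$
These force $r_i=\lceil n/m_i\rceil$, and $(m_i)$ is $(2,2,m)$, $(2,3,3)$ or $(2,3,4)$. The solutions with $n\ge3$ are as follows.
$$\begin{array}{c|l|c}
n&\text{ramification}&(d_1,d_2,d_3)\\ \hline
3&(2,1),(3),(3)&\\
4&(2^2),(3,1),(4)&\\
4&(2^2),(2^2),(4)&(2,2,4)\\
6&(2^3),(2^3),(6)&(2,2,6)\\
6&(2^3),(3^2),(3^2)&(2,3,3)\\
6&(2^3),(3^2),(4,2)&(2,3,2)\\
8&(2^4),(3,3,2),(4^2)&\\
12&(2^6),(3^4),(4^3)&(2,3,4)
\end{array}$$

In five rows, all indices over the $i$th point are divisible by the listed $d_i$. The Galois cover $\bP^1\to\bP^1$ of signature $(d_1,d_2,d_3)$ has nonabelian group, and its pullback to $C$ is unramified. The monodromy of the pullback is abelian, hence a proper subgroup $H$. So $\phi$ factors through $\bP^1/H$, which is excluded.

Let $n=8$, and let $\sigma_1,\sigma_2$ be the first two monodromies. Their product differs from a permutation of type $(4,4)$ by the transposition $\tau$ at $p$. So it has type $(8)$, $(4,2,2)$ or $(4,3,1)$. Its cycles are the faces of a ribbon graph with vertices of valence $3,3,2$. A loop at the bivalent vertex would give two faces of length one. So the graph comes from subdividing an edge of a trivalent graph with two vertices.

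The planar theta graph gives faces $(3,3,2)$, and the dumbbell gives $(6,1,1)$ or $(5,2,1)$. Only the theta graph on the torus remains, with one face. Its elliptic involution $\iota$ commutes with $\sigma_1$ and $\sigma_2$, so $\iota=(\sigma_1\sigma_2)^4$. Since $\tau$ cuts the $8$-cycle in half, it commutes with $\iota$ too. So $\phi$ has a deck involution, which is excluded.

In the first two rows, the conditions $e\le m_i$ put the K3 surface in the form \eqref{eq:threestar}, with $\gamma_3=0$ if $n=4$. If $n=2$, the involution $-1$ of $(C,p)$ lifts to $S$ preserving the section and $\Omega$, so $a$ and $b$ are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Proposition \ref{prop:finite} bounds the dimension of the fibers. An isotrivial surface has $a=0$, or $b=0$, or $(a,b)=(\gamma_1r^2,\gamma_2r^3)$ with $r\in H^0(\cO(2p))$. In the last case it lies in $F^{\rm even}$. With Lemma \ref{lem:profiles}, this shows that every contracted curve lies in one of the five sets.

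The first three sets are irreducible of dimensions $7,6,4$, and each loses a dimension under $P$. On $F^{\rm even}$ we have $\lambda^2\mid A$ and $\lambda^3\mid B$ by \eqref{eq:pencil}, and such pairs form a six-dimensional subset of $\bP$. On $F^{\rm cusp}$ we have $A=0$, by weights. A general member of $F^{\rm tac}$ has four fibers of type III, whose components leave an orthogonal lattice of rank $8$. The automorphism $(x,y)\mapsto(-x,iy)$ confines the period to a non-real eigenspace of this lattice, so the image has dimension at most $3$.

In $F^{(3)}$ and $F^{(4)}$, moving the simple branch point fixes the period and changes the canonical fiber. So both sets are swept out by contracted curves. For each position of that point there are two covers of degree $3$, according to whether the two $3$-cycles agree. A loop around $w=0$ exchanges them. In degree $4$, once the $4$-cycle and the transposition are normalized, there are three covers, indexed by the double transposition. A loop around $w=\infty$ permutes these cyclically. So both sets are irreducible. The K3 surfaces have $2$ and $1$ moduli, so the dimensions are $3$ and $2$.

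It remains to check that none of the five sets contains another. This is clear for the first three. On $F^{(3)}$ the cover satisfies $\dv\phi=3o_0-3o_\infty$, $d\log\phi(p)=0$, and $\phi(p')=1$ at the other zero $p'$ of $d\log\phi$. These conditions persist in limits in $F$. So if $a\ne0$, then $\dv a=2o+o_0+o_\infty$ with $\phi(o)=1$, and the three points are distinct. For a general member of $F^{(3)}$, the only multiple zero of $b$ is triple. For a general member of $F^{(4)}$, the only multiple zero of $a$ is triple. Neither is possible for an even function, and in both cases $ab\neq 0$. The triple zero of $a$ also shows that $F^{(4)}\not\subset F^{(3)}$.
\end{proof}

Let $\mathcal E\subset\cU$ be the set of points that are not isolated in their fiber of $\Phi$. By \eqref{eq:deg} and Theorem \ref{thm:fibers}, it is the union of the closed cones over the five components.

\section{The derivative along the cuspidal locus}

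Let $\cU^0=\{a=0\}\subset\cU$, of dimension $7$. Put
$$G=\lambda^2g+\lambda b_++m^2z,\qquad q=\lambda a_++2\alpha mz,$$
so that $f_\lambda=x^3+(qx+G)/\lambda+O(a^2)$. For a binary cubic $h=h_3\prod(u-u_iz)$, define
$$\langle h,q\rangle=\disc(h)\sum_i\frac{q(u_i)}{h'(u_i)^2}=h_3^2\sum_{\rm cyclic}(u_2-u_3)^2q(u_1).$$
Up to a scalar, this is the only invariant of degree $2$ in $h$ and degree $1$ in $q$. The part of $J_4(x^3+qx+h)$ linear in $q$ is such an invariant, and the Hesse pencil shows that it is nonzero. By weights, $B$ has no term linear in $a$. So at $\eta\in\cU^0$,
\begin{equation}\label{eq:linear}
B=\frac{\disc G}{\lambda}+O(a^2),\quad A=M_\eta a+O(a^2),\quad M_\eta a=\kappa_1\frac{\langle G,q\rangle}{\lambda},
\end{equation}
with $\kappa_1\ne0$. The leading coefficient $t_4$ of $A$ has weight $4$, so it equals $\kappa_1\langle g,a_+\rangle$ exactly. In particular,
\begin{equation}\label{eq:t4}
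d(t_4\circ\Phi)\text{ vanishes nowhere on }\cU.
\end{equation}

By Proposition \ref{prop:finite}, the map $B\colon\cU^0\to\bA^6$ is finite and surjective for each fixed $g$. So its fibers $\cC_B$ have pure dimension one.

The curve $D=\{G=0\}\subset\bP^1_w\times\bP^1_{[u:z]}$ has arithmetic genus two. Suppose that it is smooth, or that its only singularity is one node. Then it is irreducible, $[u:z]$ is its canonical map, and $w$ is a triple cover with discriminant $(w-c)B(w)$. The triple $(D,w,c)$ determines $\eta$ up to $\mu_{12}$: the fiber $m^2z=0$ over $c$ determines the point $z=0$, and the normal form of $g$ then determines $u$. By Riemann's existence theorem, only finitely many such $\eta$ have given $B$ and $c$.

\begin{definition}
A point $\eta\in\cU^0$ is \emph{regular} if $B(c)\ne0$ and either $B$ is squarefree, or $B$ has six distinct roots and $D$ has a node.
\end{definition}

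If $B$ is squarefree, then $D$ has at worst one node. So all but finitely many points of $\cC_B$ are then regular.

At a regular point, the fiber of $D$ over $c$ is $o_1+2o_2$, where $z(o_1)=0$, $m(o_2)=0$ and $o_1\ne o_2$. Let $G_3=\lambda(\lambda+b_6)$ be the coefficient of $u^3$ in $G$. The function $G_3u/z$ is regular on $D$ over finite $w$, and nonzero at $o_1$. Hence
$$\xi=(\lambda+b_6)u/z$$
has a simple pole at $o_1$, at most simple poles at the three points over $w=\infty$, and no other poles. Near a root $\beta$ of $B$, let $\xi_\beta(w)$ be the mean of $\xi$ over the two sheets that meet there. Define a linear form on polynomials of degree at most $4$ by
$$\nu_\eta(A)=\sum_{B(\beta)=0}\Res_{w=\beta}\frac{\xi_\beta A\,dw}{B}.$$

\begin{lemma}\label{lem:nu}
If $\eta$ is regular, then $M_\eta$ is injective and its image is the hyperplane $\ker\nu_\eta$. On a curve of regular points in $\cC_B$ with local coordinate $c$, the map $\eta\mapsto[\nu_\eta]\in\bP^4$ is an immersion.
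\end{lemma}

\begin{proof}
Mark seven points on the normalization of $D$: the ramification points over the simple roots of $B$, and both preimages of the node if there is one. If $M_\eta a=0$, the formula for $\langle G,q\rangle$ shows that $q$ vanishes at the marked points. It also vanishes at $o_1$ and $o_2$. But $q$ has bidegree $(1,2)$, so it has degree $7$ on $D$. Hence $q=0$, and so $a=0$.

Let $\varpi=d\lambda/G_u$. By \eqref{eq:linear}, $\Tr(q\varpi^2)=M_\eta a\,dw^2/(\kappa_1B)$. The differential $\xi q\varpi^2/dw$ is regular at $o_1$, at $o_2$ and over $\infty$, so its poles are at marked points. Near a root $\beta$, the two sheets are given by a square root $\sqrt\delta$, where $\delta$ is a unit times $B$. On them, $\xi-\xi_\beta$ is a multiple of $\sqrt\delta$ by a function of $w$, and $\delta q\varpi^2/dw^2$ is regular. So $\Tr(\xi q\varpi^2)-\xi_\beta\Tr(q\varpi^2)$ is regular at $\beta$. The residue theorem now gives $\nu_\eta(M_\eta a)=0$.

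Under the residue pairing on $\C[w]/(B)$, the annihilator of the polynomials of degree at most $4$ is spanned by $1$ and $w$. If $\nu_\eta=0$, then some $\xi-e_0-e_1w$ vanishes at the seven marked points. This function is nonzero and has at most four poles, a contradiction.

Let $\dot\xi$ be the derivative of $\xi$ with respect to $c$ at fixed $w$. It is regular at the marked points, since the roots of $B$ do not move. It has a pole of order exactly two at $o_1$, and at most simple poles at $o_2$ and over $\infty$. If $\dot\nu_\eta=e\nu_\eta$, then some $\dot\xi-e\xi-e_0-e_1w$ vanishes at the seven marked points. This function is nonzero and has at most six poles, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $B$ be general.
\begin{enumerate}
\item The curve $\cC_B/\mu_{12}$ is irreducible.
\item Its image under $[\nu]$ spans $\bP^4$.
\item If $\eta\in\cC_B$ is general, $\eta'\in\cC_B$ is regular, and $[\nu_{\eta'}]=[\nu_\eta]$, then $\eta'\in\mu_{12}\eta$.
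\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_7$ be the roots of $B$, and let $r_i\in D$ be the ramification point over $\beta_i$. Then $\nu_\eta(A)=\sum\xi(r_i)A(\beta_i)/B'(\beta_i)$.

(1) The regular points modulo $\mu_{12}$ inject into the Hurwitz curve of triple covers simply branched at the $\beta_i$ and at a variable point $c$. It suffices to show that this curve is connected; compare \cite{Hal}. For fixed $c$, the covers correspond to the lines in the first homology modulo $3$ of the genus three curve $y^2=(w-c)B(w)$.

A loop of $c$ around $\beta_i$ acts by the square of the transvection in a vanishing cycle $\delta_i$. The $\delta_i$ span, and $\delta_i\cdot\delta_j=\pm1$ for $i\ne j$. So these transvections generate an irreducible subgroup of ${\rm Sp}_6(\mathbb F_3)$. By McLaughlin's theorem \cite{Mc}, such a subgroup is the whole group. It is therefore transitive on lines.

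(2) The locus in $\cU^0$ where $m$ is a multiple of $z$ has dimension $6$. At its general point $b_6\ne0$, the curve $D$ is smooth by Bertini, and $w$ is totally ramified over $c$. So this locus maps generically finitely, hence dominantly, to the irreducible sixfold $\{(B,c):B(c)=0\}$.

Thus $\cC_B$ contains such a point with $c=\beta_i$, for each $i$. As regular points approach it, $u(r_i)/z(r_i)\to\infty$. So $\xi(r_i)\to\infty$, while the other $\xi(r_j)$ stay bounded. Hence $[\nu]$ tends to evaluation at $\beta_i$. These seven evaluations span $\bP^4$.

(3) We may replace $\xi'$ by $e\xi'+e_0+e_1w$, with $e\ne0$, so that $\xi'(r_i')=\xi(r_i)$ for all $i$. The maps $(w,\xi)$ and $(w,\xi')$ send $D$ and $D'$ birationally onto plane curves. Both are quartics, since $w$ has three simple poles and $\xi$ has one further pole. They send $o_1$ and $o_1'$ to the common point of the lines $w={\rm const}$. Both quartics meet the line $w=\beta_i$ doubly at $(\beta_i,\xi(r_i))$.

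Let $T=o_1+2o_2$. The hyperplane class on $D$ is $T+o_1$, and $\sum r_i+o_2\sim K_D+2T$. If the quartics were distinct, the equation of the second would give a nonzero section on $D$ of
$$4(T+o_1)-o_1-2\sum r_i\sim3o_1+2o_2-2K_D.$$
This class has degree one, and it is not effective for a general two-pointed curve $(D,o_1,o_2)$ of genus two. A general two-pointed curve does occur, because $|T|$ and $|K_D|$ embed it in $\bP^1\times\bP^1$ with an equation of the form $G$. So the quartics coincide, and $(D,w,c)\simeq(D',w,c')$.
\end{proof}

In the next statement, $\C(B)$ denotes the function field of $\bA^6$, and $\C(B)[A]$ denotes the polynomial ring over it in the coefficients of $A$.

\begin{lemma}\label{lem:poly}
Let $\psi\in\C(B)[A]$. If $\psi(M_\eta a,B(\eta))$ is a regular function of $(\eta,a)\in\cU^0\times\bA^4$, then $\psi$ is a polynomial on $\bA^{11}$.
\end{lemma}

\begin{proof}
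Suppose that $\psi$ has a pole along a prime divisor $E\subset\bA^6$. Its numerator then vanishes at $(M_\eta a,B)$ for all $B\in E$ and $\eta\in\cC_B$. If $\cC_B$ has a regular point, Lemma \ref{lem:nu} gives infinitely many distinct hyperplanes ${\rm im}\,M_\eta$, so the numerator vanishes at $(A,B)$ for every $A$. We therefore get a contradiction once we find regular points over a Zariski dense subset of $E$.

This is clear unless $E$ is the discriminant. In that case take
$$G=(1-\lambda)^2(u-z)^2z+\lambda(1-\lambda)u^3+\lambda^2u^2z.$$
Its coefficient of $\lambda^2$ is $-(u-z)(u^2-uz+z^2)$. So after an affine change of $u$ and a rescaling, it defines a point of $\cU^0$. Here $B(c)\ne0$, and $D$ has a node at $\lambda=1$, $u=0$. For fixed $g$, the nearby points that keep the node form a hypersurface germ. This germ maps finitely to $E$, so its image is Zariski dense and its general point is regular.
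\end{proof}

\section{Monodromy of the period map}

Fix a very general $B$, and put $Z=(0,B)$. Then $X_Z$ has Picard number $10$. Indeed, the automorphism $x\mapsto\zeta_3x$ places the periods of $\cU^0$ in a non-real eigenspace of $\Lambda\otimes\C$. They vary in six dimensions, so they span this eigenspace, and together with its conjugate it spans $\Lambda\otimes\C$. So no nonzero integral class is orthogonal to all of them.

Let $\Sigma$ be the set of the following points over $Z$: the points of $\cU$ that are not regular points of $\cC_B$, and the points with $t=0$ in the boundary charts. The images of the four components other than $F^{\rm cusp}$ do not contain $Z$. So $\Sigma$ is finite, by Theorem \ref{thm:fibers} and Proposition \ref{prop:charts}(1).

At each point of $\Sigma$, the image of $d\Phi$ is not contained in $\{A=0\}$. This follows from \eqref{eq:t4} in $\cU$, and from the rank bound in the charts. View $\nu_\eta$ as a covector on $\bA^{11}$. By Lemma \ref{lem:curve}(1) and (2), a general $\eta\in\cC_B$ satisfies
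\begin{equation}\label{eq:avoid}
\nu_\eta\circ d\Phi_{\eta'}\ne0\quad\text{for all }\eta'\in\Sigma.
\end{equation}
Fix such a general $\eta$. The group $\mu_{12}$ acts freely at $\eta$, and $(B,c)$ are local coordinates on $\cU^0$ there.

\begin{proposition}\label{prop:transp}
The ramification divisor of $\Phi$ has a single component $R$ through $\eta$. The closure $R'$ of $\Phi(R)$ is a divisor, and the monodromy of $Y\to\bA^{11}$ around $R'$ is a transposition.
\end{proposition}

\begin{proof}
By \eqref{eq:linear} and Lemma \ref{lem:nu}, $d\Phi_\eta$ has corank one. Its kernel is the tangent line to $\cC_B$, and its image is $\ker\nu_\eta$. The derivative of $\det d\Phi$ in the direction $a$ is therefore a nonzero constant times
$$\nu_\eta(\dot M_\eta a)=-\dot\nu_\eta(M_\eta a).$$
This is not identically zero, because $[\nu]$ is an immersion. So the ramification divisor is smooth and reduced at $\eta$. Since $\dim\mathcal E=8$, the component $R$ is not contracted, and its ramification index is $2$. Moreover, the map
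\begin{equation}\label{eq:lift}
R\dashrightarrow\bA^{11}\times\bP^{10},\qquad\eta'\mapsto(\Phi(\eta'),\,{\rm im}\,d\Phi_{\eta'}),
\end{equation}
is an immersion at $\eta$, because its second component restricts to $[\nu]$ on $\cC_B$.

Choose general points $\eta_n\in R$ tending to $\eta$. Let $y_n\in Y$ and $Z_n\in R'$ be their images. The tangent hyperplane $H_n$ to $R'$ at $Z_n$ is ${\rm im}\,d\Phi_{\eta_n}$, so it tends to $\ker\nu_\eta$.

Suppose that the monodromy is not a transposition. Then $Y$ has a second ramification point $y_n'\ne y_n$ over each $Z_n$. By Proposition \ref{prop:charts}(2), we may assume that the $y'_n$ lift to points $\eta_n'$ converging to a point $\eta'$ of $\Sigma\cup\cC_B$. Near $y_n'$, a local equation of $R'$ is an $e$th power with $e\ge2$. Its pullback therefore has zero differential at $\eta_n'$, so ${\rm im}\,d\Phi_{\eta_n'}\subset H_n$. In the limit, $\nu_\eta\circ d\Phi_{\eta'}=0$.

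By \eqref{eq:avoid}, $\eta'$ is a regular point of $\cC_B$, and then $[\nu_{\eta'}]=[\nu_\eta]$. By Lemma \ref{lem:curve}(3), we may apply an element of $\mu_{12}$ and assume that $\eta'=\eta$. For large $n$, the point $\eta_n'$ then lies on $R$ and has the same image as $\eta_n$ under \eqref{eq:lift}. So $\eta_n'=\eta_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
The transpositions in the monodromy group generate a normal subgroup. It is the product of the symmetric groups on its orbits, and these orbits are blocks. We must show that there is only one.

Let $Y\to Y'\to\bA^{11}$ be the normal intermediate cover whose general fiber is the set of blocks. By Proposition \ref{prop:transp}, $Y'$ is \'etale over the generic point of $R'$. There are finitely many intermediate covers, so the connected group $\C^*$ acts on $Y'$, and $\C[Y']$ is graded. It suffices to show that every homogeneous $\psi\in\C[Y']$ is a polynomial in the $t_k$. We regard $\psi$ as a regular function on $\cU$.

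The derivations $\partial/\partial t_k$ extend to the function field of $\cU/\mu_{12}$. Let $\mathcal A$ be the ring of those functions in this field which, together with all their iterated derivatives, are regular at the generic point of $\cU^0$. It contains $\C(B)[A]$. It also contains $\psi$. Indeed, near $\eta$, the derivatives of $\psi$ are regular off $R$ because $\Phi$ is \'etale there. They are regular at the generic point of $R$ because $Y'$ is \'etale over that of $R'$. So they are regular at $\eta$.

Let $\chi\in\mathcal A$. On $\cU^0$, the identity
\begin{equation}\label{eq:chain}
d\chi=\sum_k\frac{\partial\chi}{\partial t_k}\,dt_k
\end{equation}
shows that $\chi$ is locally constant along the curves $\cC_B$. By Lemma \ref{lem:curve}(1), $\chi|_{\cU^0}$ lies in $\C(B)$. The same identity shows that this restriction commutes with derivatives in the coefficients of $B$. So $\chi$ has Taylor terms
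$$\chi_n=\sum_{|I|=n}\frac{A^I}{I!}\,(\partial_A^I\chi)\big|_{\cU^0}\in\C(B)[A].$$
If $\chi_0=\dots=\chi_{n-1}=0$, then $\chi$ vanishes to order $n$ along $\cU^0$. This follows from \eqref{eq:chain} by induction, since the first $n-1$ Taylor terms of each $\partial\chi/\partial t_k$ vanish.

Suppose $\psi\neq0$, and let $\psi_n$ be its first nonzero Taylor term. Then $\psi-\psi_n$ vanishes to order $n+1$. By \eqref{eq:linear}, the part of $\psi$ of degree $n$ in $a$ is $\psi_n(M_\eta a,B(\eta))$, where now $\eta$ varies in $\cU^0$. This part is regular, because $\psi$ is. By Lemma \ref{lem:poly}, $\psi_n$ is a polynomial in the $t_k$.

Replace $\psi$ by $\psi-\psi_n$. This is an element of $\C[Y']$ of the same weight, and it vanishes to higher order along $\cU^0$. A regular function of weight $k$ has degree at most $k/4$ in $a$, so the process stops. Hence $Y'=\bA^{11}$, and the monodromy group is the symmetric group of degree $\deg P=121576$.
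\end{proof}

\section{The image of the period map}

\begin{proof}[Proof of Theorem \ref{thm:image}]
The map $\Phi$ is quasi-finite, hence open, on $\cU\setminus\mathcal E$. Let $K\subset\bP$ be the complement of its image. It is closed. Degenerate points lie in $\mathcal E$, so $\bP\setminus K\subset P(F)$. We show that $\dim K\le4$.

For a weighted linear subspace $V\subset\{g\}\times\bA^{10}$, let $[V]\subset\bP$ be its image. By Proposition \ref{prop:finite}, $[V]$ is closed of dimension $\dim V-1$. Moreover, $K\cap[V]$ lies in the image of $V\cap\mathcal E$. If $[V]\subset N$, where $N$ is a finite image of a weighted projective space, then the projective dimension theorem gives
\begin{equation}\label{eq:dim}
\dim(K\cap N)\le\dim(K\cap[V])+\dim N-\dim[V].
\end{equation}

Let $N_5=\{A=0\}$. Let $N_6$ be the locus where $A$ and $B$ vanish to orders at least $2$ and $3$ at a common finite point. Both are finite images of weighted projective spaces, of dimensions $5$ and $6$. They contain the images of $F^{\rm cusp}$ and $F^{\rm even}$. The images of the other three components have dimensions at most $3,2,1$. By \eqref{eq:dim} with $V=\bA^{10}$ and $N=\bP$, it suffices to show that $K\cap N_5$ and $K\cap N_6$ have dimension at most $3$.

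Take $g=u^3+g_3$, and let $V$ consist of all $a\in\langle1,v\rangle$ and $b\in\langle1,v,v^2\rangle$. Then $f_\lambda=(\lambda+b_6)u^3+h(x,z)$. So $A=0$, and $B$ has a multiple root. Hence $[V]$ is the four-dimensional discriminant hypersurface $N_4\subset N_5$. The conditions $\ell=0$, $a=0$ and $b=0$ cut out subspaces of $\bP(V)$ of dimensions $2,2,1$. So $\dim(K\cap N_4)\le2$, and \eqref{eq:dim} gives $\dim(K\cap N_5)\le3$.

Now fix any $C$. For $o\in C$, put
$$V_o=H^0(\cO(4p-2o))\oplus H^0(\cO(6p-3o)).$$
A general member has a fiber of type I$_0^*$, so its period is orthogonal to a root system $D_4$. The associated K3 surface then has a non-reduced fiber at a finite point. So $[V_o]$ is a fourfold in $N_6$.

For general $o$, each of the conditions $\ell=0$ and $b=0$ cuts out a line in $\bP(V_o)$. Since $N_5\cap N_6\subset N_4$, every other point of $\bP(V_o)$ over $K$ maps to $K\cap N_4$ or to the closure of $P(F^{(3)}\cup F^{(4)})$. These points therefore lie in a set of dimension at most $2$ that does not depend on $o$. A nonzero pair $(a,b)$ lies in only finitely many $V_o$, so this set meets a general $\bP(V_o)$ in dimension at most $1$. Hence $\dim(K\cap[V_o])\le1$, and \eqref{eq:dim} gives $\dim(K\cap N_6)\le3$.
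\end{proof}

By Proposition \ref{prop:finite}, a sheet of $Y$ can leave the image of $\cU$ only as $j(C)\to\infty$. We expect that this never happens to all sheets at once, but the argument above does not exclude it.

\begin{conjecture}
The period map $P$ is surjective.
\end{conjecture}

\end{document}
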